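\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Fn}{F^{\times n}}
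\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Uv}{U_{\sqrt v}(\widehat{\mathfrak{gl}}(n))}

\begin{document}
\title{A Yang-Baxter Equation for Wild Metaplectic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Buciumas and Bump identified the scattering matrix of an unramified principal series of an $n$-fold cover of $\GL(r,F)$ with a Drinfeld twist of the $R$-matrix of $\Uv$. Their theorem and its later extensions require the residue characteristic $p$ to be prime to $n$. We remove this hypothesis. Over any $p$-adic field containing the $n$-th roots of unity, and for arbitrary inducing characters, the scattering matrix is an $R$-matrix whose weights are Tate gamma factors.

When $p$ divides $n$, this $R$-matrix is no longer a Drinfeld twist. We prove that it nevertheless comes from $\Uv$: for unramified parameters it is the image of Jimbo's $R$-matrix under a fiber functor, which preserves dimensions exactly when $p\nmid n$. The dimensions are determined by the $p$-adic distances between the $n$-th roots of unity. This gives the Whittaker dimensions of the constituents of the unramified principal series.
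\end{abstract}
\maketitle

\section{Introduction}

On a linear $p$-adic group, a standard intertwining integral acts on the Whittaker functional of a principal series by a scalar, and the Casselman-Shalika formula \cite{CS} rests on the value of that scalar. On an $n$-fold cover of $\GL(r,F)$ there are many Whittaker functionals, and the scalar becomes the scattering matrix of Kazhdan and Patterson \cite{KP}. Brubaker, Buciumas and Bump \cite[Theorem~1.1]{BBB} recognized this matrix as a Drinfeld twist of the $R$-matrix of $\Uv$. Here $v=q^{-1}$, and $q$ is the cardinality of the residue field. They treated unramified principal series of one particular cover, with $q\equiv1$ modulo $2n$.

Frechette \cite{Fr} extended the theorem to the other covers of $\GL(r)$. For covers whose Levi blocks commute, Gao, Gurevich and Karasiewicz \cite{GGK} strengthened it to an identification of the Whittaker functor on the Iwahori block with the quantum affine Schur-Weyl functor. Buciumas \cite{Bu} has added spherical and symplectic versions. In all of these results the cover is \emph{tame}: the residue characteristic $p$ does not divide $n$.

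Over a number field, however, a cover of degree $n>1$ always has \emph{wild} places, where $p\mid n$. At such a place the Whittaker space of a principal series is too large to be $(\C^n)^{\otimes r}$, so the theorem cannot hold as stated. This paper proves a version that holds for every $p$. There are two steps. The first is to write the scattering matrix as an $R$-matrix. The second, which is the main result, is to find its quantum group.

Let $F$ be a finite extension of $\Q_p$ containing the group $\mu_n$ of $n$-th roots of unity. (In positive characteristic there is no wild case.) Put
\[A=F^\times/\Fn,\qquad N=|A|^{1/2}=n\,|n|^{-1/2}.\]
The Hilbert symbol identifies $b\in A$ with the character $\eta_b=(b,\cdot)$. Let $\psi$ be an additive character whose conductor is the ring of integers $\mathfrak o$. For a quasicharacter $\chi$ of $F^\times$ let
\[\Gamma(\chi)=\int_{F^\times}\chi(a)\psi(a)\,d^\times a,\qquad d^\times a=da/|a|,\quad\vol(\mathfrak o)=1.\]
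The integral is a principal value, continued meromorphically in $\chi$. It is the reciprocal of a Tate gamma factor.

In Section~\ref{group} we single out a \emph{standard} cover $\widetilde G$ of $\GL(r,F)$. If $\mu_{2n}\subset F$, the cover of \cite{BBB} is standard, and so is Savin's cover when $n$ is taken to be its degree over $\SL(r)$. For quasicharacters $\bchi=(\chi_1,\dots,\chi_r)$ the standard cover has a principal series $\pi_{\bchi}$ induced from $V(\chi_1)\otimes\cdots\otimes V(\chi_r)$. Each factor is a twist of one Heisenberg representation $(\theta,V)$. The dimension of $V$ is $N$, except that it is $\sqrt2N$ when $(-1,-1)=-1$, which can happen only for $p=2$. The coroots act on adjacent factors by operators $h(b)\in\End(V\otimes V)$, and if $\mu_{2n}\subset F$ these are simply $h(b)=\theta(b)\otimes\theta(b)^{-1}$. Define
\begin{equation}\label{Rdef}
\check R(\chi)=\frac1N\sum_{b\in A}\Gamma(\chi\eta_b)\,h(b).
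\end{equation}
Let $\mathcal A_i$ be the intertwining integral of the simple reflection $s_i$, and let $(\cdot)_{U,\psi}$ denote Whittaker coinvariants.

\begin{theorem}\label{scatter}
For all $p$, $n$ and $\bchi$, the Jacquet integral $\Lambda$ is an isomorphism, and the following diagram commutes wherever $\mathcal A_i$ is regular:
\[\begin{CD}
(\pi_{\bchi})_{U,\psi}@>\Lambda>>V(\chi_1)\otimes\cdots\otimes V(\chi_i)\otimes V(\chi_{i+1})\otimes\cdots\otimes V(\chi_r)\\
@VV\mathcal A_iV @VV\check R(\chi_i/\chi_{i+1})_{i,i+1}V\\
(\pi_{s_i\bchi})_{U,\psi}@>\Lambda>>V(\chi_1)\otimes\cdots\otimes V(\chi_{i+1})\otimes V(\chi_i)\otimes\cdots\otimes V(\chi_r)
\end{CD}\]
The matrices \eqref{Rdef} satisfy the Yang-Baxter equation
\[\check R(\chi')_{12}\check R(\chi\chi')_{23}\check R(\chi)_{12}=\check R(\chi)_{23}\check R(\chi\chi')_{12}\check R(\chi')_{23}.\]
Every principal series of every other cover in Section~\ref{group} has the same scattering matrices up to multiplicity, in the sense of Lemma~\ref{mult}.
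\end{theorem}

Let $\chi_z(a)=z^{\ord a}$, write $\pi_\bz$ for $\pi_{\bchi}$ when $\chi_i=\chi_{z_i}$, and normalize
\begin{equation}\label{Rbar}
\bar R(z)=|n|^{-1/2}\,\frac{1-z^n}{1-vz^n}\,\check R(\chi_z).
\end{equation}
Under the hypotheses of \cite{BBB} this is their $R$-matrix (Example~\ref{tame}).

Now let $n\geqslant2$, and let $\mathcal P$ be the monoidal category of finite-dimensional polynomial representations of $\Uv$, recalled in Section~\ref{quantum}. It contains the evaluation modules $\C^n(x)$ and Jimbo's $R$-matrices $R^J(x_1/x_2)$ between their tensor products. Each object $X$ has a $\mathfrak{gl}(n)$-character $\ch_X$, a symmetric polynomial in $n$ variables. Define $\omega_1,\dots,\omega_n\in\C$ by
\begin{equation}\label{omega}
\prod_{j=1}^n(1+\omega_jt)=\sum_{S\subseteq\mu_n}\Bigl(\frac{t\dim V}{n}\Bigr)^{\#S}\prod_{\{\zeta,\zeta'\}\subseteq S}|\zeta-\zeta'|,
\end{equation}
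where the last product is over two-element subsets and $|\cdot|$ is the absolute value of $F$.

\begin{theorem}\label{fiber}
There is an exact, faithful, monoidal functor $\Phi$ from $\mathcal P$ to vector spaces, with isomorphisms $\Phi(\C^n(z^n))\cong V(\chi_z)$, such that
\[\Phi\bigl(R^J(z_1^n/z_2^n)\bigr)=\bar R(z_1/z_2),\qquad\dim\Phi(X)=\ch_X(\omega_1,\dots,\omega_n).\]
It preserves dimensions if and only if $p\nmid n$. If $p\mid n$, then $\bar R$ is not a Drinfeld twist of Jimbo's $R$-matrix for $U_{\sqrt v}(\widehat{\mathfrak{gl}}(m))$, for any $m$.
\end{theorem}

A Drinfeld twist leaves a category of representations alone and changes its fiber functor, without changing dimensions. Theorem~\ref{fiber} says that the category is still the right one at wild places, and that only the last restriction must be given up. For example, if $n=3$ and $F=\Q_3(\mu_3)$, then $\dim V=9$ and \eqref{omega} is $1+9t+9t^2+t^3$. So we obtain a nine-state solution of the Yang-Baxter equation with the fusion rules of $\widehat{\mathfrak{gl}}(3)$, and $\omega=(1,4\pm\sqrt{15})$. For the double cover over $\Q_2$ we have $\dim V=4$ and $\omega=(2\pm\sqrt2)$.

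The functor $\Phi$ also controls the subquotients of the principal series. Let $\mathcal C_r$ be the category of finite-dimensional right modules over the affine Hecke algebra of $\GL(r)$, and let $\SW:\mathcal C_r\to\mathcal P$ be the Schur-Weyl functor.

\begin{theorem}\label{block}
There is an exact functor $\Pi$ from $\mathcal C_r$ to genuine representations of $\widetilde G$, taking principal series modules to the $\pi_\bz$, with a natural isomorphism
\[\Pi(L)_{U,\psi}\cong\Phi(\SW(L)).\]
Thus $\Pi(L)$ has Whittaker dimension $\ch_{\SW(L)}(\omega)$, and it is generic if and only if $\SW(L)\ne0$. If $(-1,-1)=1$, in particular if $\mu_{2n}\subset F$, then $\Pi$ is an equivalence onto the category of representations of finite length each of whose constituents occurs in some $\pi_\bz$.
\end{theorem}

The case $(-1,-1)=-1$ of the last statement is in Remark~\ref{queer}. In the tame case Theorem~\ref{block} recovers the dimension formula of \cite{GGK,Bu}.

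Several ingredients come from earlier work. The rank one integral behind Theorem~\ref{scatter} is that of \cite[Lemma~I.3.3]{KP}. Its relation with Tate gamma factors, including wild cases, was studied by Goldberg and Szpruch \cite{GS}, Szpruch \cite{Sz}, and Gao, Shahidi and Szpruch \cite{GSS}. What Theorem~\ref{scatter} adds is the form \eqref{Rdef} on a tensor product. That form resembles Belavin's $R$-matrix \cite{Be}; other Yang-Baxter operators attached to locally compact or $p$-adic groups appear in \cite{Ka,GK}. Braidings with nonstandard dimensions go back to Gurevich \cite{Gu}. The passage from $R$-matrices to Hecke modules follows \cite{BBBF}, and Section~\ref{subquotients} uses Bernstein's progenerator method (see \cite{He}).

The dimensions in Theorem~\ref{fiber} come from the character of the theta representation (Theorem~\ref{character}). We do not claim that formula as new. It is the character relation of the metaplectic correspondence, for the trivial representation. That correspondence originates with Kazhdan and Patterson, and it was developed with the trace formula by Flicker and Kazhdan \cite{FK}; Zou \cite{Zou} revisits it and applies it to Whittaker dimensions. We give a local proof, valid for all $n$, $r$ and $p$, so that our results do not depend on a comparison of trace formulas.

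We do not extend the lattice model of \cite{BBB}, whose partition function involves a spherical vector. Wild covers of other Cartan types also remain to be treated.

\section{The metaplectic group}\label{group}

Fix a uniformizer $\varpi$ and an embedding $\mu_n\subset\C^\times$. The Hilbert symbol is a perfect pairing on $A$, with $(a,b)(b,a)=1$ and $(a,a)=(a,-1)$. Let $G=\GL(r,F)$, with upper triangular Borel subgroup $B=TU$ and simple roots $\alpha_i$. Induction and Jacquet modules are normalized. We use the elementary theory of these functors for covering groups, for which see \cite{KP,KLZ,Li}.

Let $\widetilde{\SL}_r$ be Matsumoto's extension \cite{Ma} of $\SL(r,F)$ by $\mu_n$ attached to the Hilbert symbol. Unipotent subgroups lift canonically. Conjugation by $G$ lifts uniquely and respects these lifts. Write $u_i(a)$ and $\bar u_i(a)$ for the root elements of $\pm\alpha_i$, and put
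\[w_i(a)=u_i(a)\bar u_i(-1/a)u_i(a),\qquad\dot w_i=w_i(-1),\qquad h_i(a)=w_i(a)\dot w_i.\]
The $\dot w_i$ satisfy the braid relations, and $\dot w_i^2=h_i(-1)$. For $t\in T$ and $c=\alpha_i(t)$, the Steinberg relations give
\begin{gather}
h_i(a)h_i(b)=(a,b)h_i(ab),\qquad th_i(b)t^{-1}=(c,b)h_i(b),\qquad t\dot w_it^{-1}=(c,-1)h_i(c)\dot w_i,\label{rel}\\
\dot w_iu_i(1/a)=u_i(-a)\,h_i(a)\,\bar u_i(a).\label{bruhat}
\end{gather}

Let $\beta:F^\times\times F^\times\to\mu_m\subset\C^\times$ be a continuous bicharacter, with $n\mid m$. We obtain an extension $\widetilde G$ of $G$ by $\mu_m$ by adjoining to $\widetilde{\SL}_r$ the central group $\mu_m$ and elements $d_1(a)$. These act as $\operatorname{diag}(a,1,\dots,1)$ does, and satisfy $d_1(a)d_1(b)=\beta(a,b)d_1(ab)$. This construction gives the covers of \cite{KP} and \cite{Fr}, with $n$ the degree over $\SL(r)$. Put $d_{i+1}(a)=h_i(a)^{-1}d_i(a)$. By \eqref{rel} this is a conjugate of $d_i(a)$, and
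\begin{equation}\label{comm}
[d_i(a),d_j(b)]=(a,b)^{-1}\beta(a,b)\beta(b,a)^{-1}\qquad(i\neq j).
\end{equation}
If $(a,-1)=1$, conjugation by $\dot w_i$ interchanges $d_i(a)$ and $d_{i+1}(a)$.

Throughout, $\tau$ denotes a nonzero, finite-dimensional, semisimple, genuine representation of $\widetilde T$ that is trivial on the central subgroups $h_i(\Fn)$. Every irreducible genuine representation of $\widetilde T$ has the form $\tau\otimes\bchi$. Define the Gaussian operators (compare \cite{GJ})
\[Q_i=\frac1N\sum_{a\in A}\tau(h_i(a)).\]

\begin{lemma}\label{gauss}
The $Q_i$ are invertible and satisfy the braid relations. Moreover $Q_i^2=\tau(h_i(-1))$, $Q_i\tau(t)Q_i^{-1}=\tau(\dot w_it\dot w_i^{-1})$ for $t\in\widetilde T$, and
\begin{equation}\label{Qinv}
Q_i^{-1}\tau(h_i(a))=\frac1N\sum_{b\in A}(b,-a)\,\tau(h_i(b)).
\end{equation}
\end{lemma}

\begin{proof}
We omit $\tau$. By \eqref{rel}, $h_i(c)^{-1}h_i(a)=(b,-a)h_i(b)$ with $b=a/c$. Summing over $a$ and $c$ shows that $Q_i^{-1}=N^{-1}\sum_ch_i(c)^{-1}$, and \eqref{Qinv} follows. Similarly $Q_i^2=N^{-2}\sum_{a,b}(a,-b)h_i(b)=h_i(-1)$. With $c=\alpha_i(t)$ we have
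\[tQ_it^{-1}=N^{-1}\sum_a(c,a)h_i(a)=(c,-1)h_i(c)Q_i,\]
which is the relation satisfied by $\dot w_i$ in \eqref{rel}. So $Q_i$ and $\dot w_i$ act in the same way on $\widetilde T$. If $|i-j|=1$, then $\dot w_i\dot w_j$ conjugates $h_i(a)$ to $h_j(a)$, and hence $Q_iQ_j$ conjugates $Q_i$ to $Q_j$. Distant $Q_i$ commute by \eqref{rel}.
\end{proof}

Let $\mathcal G_r$ be the twisted group algebra of $A^{r-1}$ generated by the $h_i(a)$. It is semisimple and does not depend on $\beta$.

\begin{lemma}\label{mult}
Let $\tau,\tau'$ be as above, possibly for different covers. Then $\tau^{\oplus\dim\tau'}\cong\tau'^{\oplus\dim\tau}$ as $\mathcal G_r$-modules. In particular, the rank of an element of $\mathcal G_r$ on $\tau$, divided by $\dim\tau$, is independent of $\tau$ and $\beta$.
\end{lemma}

\begin{proof}
Conjugation by $t$ multiplies $h_1(a_1)\cdots h_{r-1}(a_{r-1})$ by $\prod_i(\alpha_i(t),a_i)$, and the $\alpha_i(t)$ are arbitrary. So this element has trace zero unless every $a_i$ is trivial in $A$. The two characters are therefore proportional.
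\end{proof}

\subsection*{The standard cover}
Define $\deg a\in\Z/2$ by $(a,-1)=(-1)^{\deg a}$. The pairing $(a,b)(-1)^{\deg a\deg b}$ on $A$ is alternating, so it can be written as $\beta(a,b)/\beta(b,a)$. A cover with such a $\beta$ is called \emph{standard}. If $\mu_{2n}\subset F$, all degrees vanish, and the choice $\beta=(\cdot,\cdot)_{2n}$ gives the cover of \cite{BBB}.

Let $V$ be a smooth irreducible module for operators $\theta(a)$, $a\in F^\times$, and $\varepsilon$, subject to
\[\theta(a)\theta(b)=\beta(a,b)\theta(ab),\qquad\varepsilon^2=1,\qquad\varepsilon\theta(a)=(-1)^{\deg a}\theta(a)\varepsilon.\]
By \eqref{comm}, we obtain a representation of $\widetilde T$ on $V^{\otimes r}$ by setting
\[\tau(d_i(a))=(\varepsilon^{\deg a})^{\otimes(i-1)}\otimes\theta(a)\otimes1^{\otimes(r-i)}.\]
Then $h_i(a)$ acts on the factors $i,i+1$ by
\[h(a)=\theta(a)\varepsilon^{\deg a}\otimes\theta(a)^{-1}.\]
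We write $V(\chi_1)\otimes\cdots\otimes V(\chi_r)$ for $\tau\otimes\bchi$.

If $(-1,-1)=1$, the commutator pairing on $A$ is nondegenerate and $\varepsilon$ is a multiple of $\theta(-1)$. In this case $\dim V=N$ and $\tau$ is irreducible. If $(-1,-1)=-1$, the commutator pairing on $A\times\langle\varepsilon\rangle$ is nondegenerate, and $\dim V=\sqrt2N$. When $\mu_{2n}\subset F$, the operator $Q_i$ is the flip of two factors.

\section{The scattering matrix}\label{matrix}

In this section the cover and $\tau$ are arbitrary. Let $\pi_{\bchi}=\Ind_{\widetilde B}^{\widetilde G}(\tau\otimes\bchi)$, and let $\psi(u)=\psi(\sum u_{i,i+1})$ on $U$. The Jacquet integral
\[\Lambda(f)=\int_Uf(\dot w_0u)\overline{\psi(u)}\,du\]
stabilizes over large compact open subgroups of $U$. It identifies the Whittaker coinvariants with the inducing space, and functions supported on the big cell already map onto that space. This holds for any smooth inducing representation of $\widetilde T$ (see \cite{CS}, \cite[Lemma~I.3.2]{KP}, \cite{Ba}).

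With $\chi=\chi_i/\chi_{i+1}$, define
\[(\mathcal I_if)(g)=\int_Ff(\dot w_iu_i(y)g)\,dy,\qquad\mathcal A_i=\chi(-1)\,Q_i^{-1}\mathcal I_i.\]
The integral converges for $|\chi(\varpi)|<1$ and is continued meromorphically. By Lemma~\ref{gauss}, $\mathcal A_i$ maps $\pi_{\bchi}$ to $\pi_{s_i\bchi}$. The $\mathcal A_i$ satisfy the braid relations because the $\mathcal I_i$ and the $Q_i$ do.

\begin{proof}[Proof of Theorem~\ref{scatter}]
We may assume that $|\chi(\varpi)|<1$ and that $f$ is supported on the big cell. Write $\dot w_0=\dot w_i\dot w'$, and let $U'$ be the unipotent radical of the minimal parabolic subgroup attached to $\alpha_{r-i}$. Since $\dot w'$ conjugates $u_{r-i}(c)$ to $u_i(c)$, for a large ideal $\mathfrak b$ we have
\[\Lambda(\mathcal I_if)=\int_{U'}\int_{\mathfrak b}\int_Ff\bigl(\dot w_iu_i(y)\dot w_iu_i(c)\dot w'u'\bigr)\overline{\psi(c)\psi(u')}\,dy\,dc\,du'.\]
The variable $u'$ stays in a compact set. Put $a=1/y$. By \eqref{bruhat}, the value of $f$ in the integrand is
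\[|a|\,\chi(a)\,\tau(h_i(a))\,f\bigl(\dot w_iu_i(c-a)\dot w'u'\bigr).\]
Replacing $c$ by $c+a$ gives
\begin{equation}\label{rankone}
\Lambda(\mathcal I_if)=\int_{\mathfrak b}\chi(a)\overline{\psi(a)}\,\tau(h_i(a))\,d^\times a\cdot\Lambda(f).
\end{equation}
Now multiply by $\chi(-1)Q_i^{-1}$, use \eqref{Qinv}, and change $a$ to $-a$. We find that $\mathcal A_i$ acts on the coinvariants by
\[\frac1N\sum_{b\in A}\Gamma(\chi\eta_b)\,\tau(h_i(b)).\]
For the standard cover and $\tau=V^{\otimes r}$ this is $\check R(\chi)_{i,i+1}$. In general it is the image of the same element of $\mathcal G_r$, so Lemma~\ref{mult} applies. The Yang-Baxter equation is the braid relation for the $\mathcal A_i$.
\end{proof}

The next formula is the rank one Plancherel measure (compare \cite[Theorem~I.2.6]{KP} and \cite{GS}). We include a proof because the factor $|n|$ matters below.

\begin{lemma}\label{unitary}
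If $\chi_i/\chi_{i+1}=\chi_z$ and $x=z^n$, then $\mathcal A_i\mathcal A_i$ is the scalar
\[j(x)=|n|\,\frac{(1-vx)(1-v/x)}{(1-x)(1-1/x)}=|n|\Bigl(v+\frac{(1-v)^2}{(1-x)(1-1/x)}\Bigr).\]
\end{lemma}

\begin{proof}
We may take $\tau$ irreducible and $z$ generic. The operator is induced from an endomorphism of a principal series of the rank one Levi subgroup. Its Jacquet module has two inequivalent constituents, so the endomorphism is a scalar. We compute this scalar as a normalized trace on the coinvariants. By the proof of Lemma~\ref{mult}, it is
\[|A|^{-1}\sum_{\eta\in\widehat A}\eta(-1)\,\Gamma(\chi_z\eta)\,\Gamma(\chi_z^{-1}\eta^{-1}).\]
A ramified $\eta$ of conductor $f(\eta)$ contributes $v^{f(\eta)}$ to the sum. Since $\Gamma(\chi_z)=(1-v/z)/(1-z)$, the $n$ unramified characters together contribute
\[nv+\sum_{\zeta\in\mu_n}\frac{(1-v)^2}{(1-\zeta z)(1-1/\zeta z)}=nv+\frac{n^2(1-v)^2}{(1-x)(1-1/x)}.\]
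As $|A|=n^2/|n|$, it remains to show that $\sum_\eta v^{\max(f(\eta),1)}=n^2v$. For $k\geqslant1$, the number of $\eta$ with $f(\eta)\leqslant k$ is $n$ times the number of solutions of $u^n=1$ in $\mathfrak o/\varpi^k$. Hence the sum equals
\[n(1-v)\sum_{k\geqslant1}\vol\{u\in\mathfrak o:\ord(u^n-1)\geqslant k\}=n(1-v)\sum_{\zeta\in\mu_n}\int_{\mathfrak o}\ord(u-\zeta)\,du=n^2v.\qedhere\]
\end{proof}

\begin{example}\label{tame}
Suppose that $q\equiv1$ modulo $2n$. Then $V$ has a basis $e_a$, $a\in\Z/n$, in which
\[h(\varpi^ku)\,e_a\otimes e_b=(u,\varpi)^{k+a-b}e_{a+k}\otimes e_{b-k}\qquad(u\in\mathfrak o^\times).\]
In \eqref{rankone}, only $k=-1$ and the $k\geqslant0$ with $k\equiv b-a$ contribute. Put $\Omega_{a,b}=z_1^az_2^b\,e_a\otimes e_b$, define $\Omega'_{a,b}$ with $z_1,z_2$ interchanged, and let $x=(z_1/z_2)^n$. Then
\[\bar R(z_1/z_2)\,\Omega_{a,b}=\frac{(1-v)x^{\lceil(a-b)/n\rceil}}{1-vx}\,\Omega'_{a,b}+g(a-b-1)\frac{1-x}{1-vx}\,\Omega'_{b+1,a-1},\]
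where $g(m)=v\sum_{u\in(\mathfrak o/\varpi)^\times}(u,\varpi)^m\psi(u/\varpi)$. Up to the choice between the Hilbert symbol and its inverse, these are the coefficients in \cite[Section~5]{BBB}.
\end{example}

\section{The theta representation}\label{theta}

We next compute the rank of the fused $R$-matrices. By Lemma~\ref{mult} any cover will do. In this section we take $\beta=1$, which is the untwisted cover of \cite{KP}, and we allow $n=1$.

The elements $d_i(a)$ with $a\in\Fn$ generate a central copy $T^n$ in $\widetilde T$ of the group of $n$-th powers. Let $\tau$ be the genuine representation induced from the trivial character of $T^n$, of dimension $|A|^r$. Let $\Theta_r$ be the image of the long intertwining operator on $\Ind(\tau\otimes\delta_B^{1/2n})$. It is a direct sum of theta representations, and it is the trivial representation if $n=1$. Characters of genuine representations of finite length are locally integrable, and locally constant on the regular set \cite{Li}. We denote the character of $\Theta_r$ by $\chi_{\Theta_r}$.

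Call $g\in G$ \emph{good} if it is regular semisimple and an $n$-th power. Then $\chi_{\Theta_r}$ vanishes above every regular semisimple $g$ that is not good. Indeed, $\Theta_r\otimes\eta(\det)\cong\Theta_r$ for all $\eta\in\widehat A$, so we may assume that $\det g\in\Fn$. In that case a lift of $g$ commutes with the preimage of $F[g]^\times$ only if $g$ is an $n$-th power (\cite[\S0.1]{KP}, \cite[Proposition~3]{FK}), and a genuine character vanishes otherwise.

\subsection*{A lift of the good elements}
Let $\mathcal H_r$ be the set of matrices with determinant in $\Fn$, with ones on the subdiagonal and zeros below it. Put $\mathbf c_r=\dot w_1\cdots\dot w_{r-1}$. Each $g\in\mathcal H_r$ is the image of an element
\[\hat g=u\,\mathbf c_r\,d_r(\det g)\,u',\qquad u,u'\in U,\]
and $\hat g$ depends only on $g$ because unipotent lifts are canonical. Elements of $\mathcal H_r$ with the same characteristic polynomial are conjugate under $U$. A lift of a good element commutes with the preimage of its centralizer, since commutators are bimultiplicative with values in $\mu_n$. So $g\mapsto\hat g$ extends to a continuous, conjugation-equivariant section on the good set.

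Let $P=MY$ be the standard parabolic subgroup of type $(r-1,1)$, and let $\bar P=M\bar Y$ be its opposite. Write $g'$ for the upper left block of $g$ of size $r-1$.

\begin{lemma}\label{hess}
If $g\in\mathcal H_r$ and $g'\in\mathcal H_{r-1}$, then $\hat g\in\bar Y\,\hat g'\,d_r(b)\,Y$, where $b=\det g/\det g'$.
\end{lemma}

\begin{proof}
Put $a=\det g'$. The assertion is unchanged if $g$ is multiplied on either side by an upper unitriangular matrix in $\GL(r-1)$, or on the right by $Y$. So we may assume that $g$ is the image of $\mathbf c_{r-1}d_{r-1}(a)d_r(b)\bar u_{r-1}(1/b)$. Drop the subscript $r-1$ from $u,\bar u,w$. Since $\bar u(1/b)=u(b)w(-b)u(b)$ and $a,b\in\Fn$, this element equals
\[\mathbf c_{r-1}d_{r-1}(a)\,u(1)\dot w\,d_r(b)u(b)=\bigl(\mathbf c_{r-1}u(a)\mathbf c_{r-1}^{-1}\bigr)\,\mathbf c_r\,d_r(ab)\,u(b)=\hat g.\qedhere\]
\end{proof}

\subsection*{The character}
Let $D(g)$ be the square root of the absolute value of the discriminant of the characteristic polynomial of $g$. Put $\Delta(g)=D(g)|\det g|^{-(r-1)/2}$.

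\begin{theorem}\label{character}
If $g$ is good, then
\[\Delta(g)\,\chi_{\Theta_r}(\hat g)=\Bigl(\frac{|A|}{n}\Bigr)^r\sum_{\gamma\in G,\ \gamma^n=g}\Delta(\gamma).\]
\end{theorem}

The proof expresses $\chi_{\Theta_r}$ as the derivative of a weighted character, in the spirit of Arthur \cite{Ar}, and reduces that derivative to an integral over polynomials. We evaluate the integral first.

Let $r\geqslant2$, let $t$ be good, and write $E=F[t]=\prod_jE_j$ as a product of fields, with maximal order $\mathcal O_E$. For a generator $\gamma$ of $E$, use the basis $1,\gamma,\dots,\gamma^{r-1}$ to define a Haar measure $\vol_\gamma$ on $E$, and let $\ell_\gamma$ be the last coordinate. The Gram determinant of the form $\ell_\gamma(ee')$ is $\pm1$, so $\vol_\gamma$ is self-dual for $\psi\circ\ell_\gamma$. Also $\vol_t/\vol_\gamma=D(\gamma)/D(t)$. Put
\[\Psi(e)=\prod_j\max(0,1+\ord_je_j),\qquad B_m(t)=\int\Psi\Bigl(\varpi^m\prod_{\zeta\in\mu_n}\mathsf f(\zeta\gamma)\Bigr)\,d\mathsf f,\]
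where $\gamma^n=t$ and $\mathsf f$ runs over the monic polynomials of degree $r-1$.

\begin{lemma}\label{radon}
The integrals $B_m(t)$ are finite and vanish for $m\ll0$. For $m=nk+i\gg0$, with $0\leqslant i<n$,
\[B_m(t)=b_i(t)\,q^{k(r-1)}+c\sum_{\gamma^n=t}\vol_\gamma(\mathcal O_E^\times)^{-1},\]
where $c$ depends only on $F$ and $r$. These assertions hold locally uniformly in $t\in E$.
\end{lemma}

\begin{proof}
On the space of all polynomials $\mathsf f$ of degree less than $r$, put $\Psi_i(\mathsf f)=\Psi(\varpi^i\prod_\zeta\mathsf f(\zeta\gamma))$. Almost everywhere,
\begin{equation}\label{expand}
\Psi_i(\mathsf f)=\Omega(\mathsf f)\prod_j\Bigl(1+\ord_j\varpi^i+\sum_{\zeta\in\mu_n}\ord_j\mathsf f(\zeta\gamma_j)\Bigr),
\end{equation}
where $\Omega$ is the characteristic function of the set where $\varpi^i\prod_\zeta\mathsf f(\zeta\gamma)\in\mathcal O_E$. This set is open and contains $0$. It is compact by Gauss's lemma, because $\prod_\zeta\mathsf f(\zeta X)$ is a polynomial of degree less than $r$ in $X^n$.

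Let $\rho(y)$ be the integral of $\Psi_i$ over the polynomials whose coefficient of $X^{r-1}$ is $y$. It is integrable, has compact support and depends only on $|y|$. By scaling, $B_m=q^{k(r-1)}\rho(\varpi^k)$. This proves the first assertion.

We compute the Fourier transform $\hat\rho(s)$ for large $|s|$. Expanding \eqref{expand} gives constant multiples of terms $\Omega(\mathsf f)\prod_{j\in J}\ord_j\mathsf f(\gamma'_j)$, where $\gamma'$ is an $n$-th root of $t$. The terms in which $J$ contains every index have coefficient one, and there is one of them for each $\gamma'$. In the coordinate $e=\mathsf f(\gamma')$, the coefficient of $X^{r-1}$ is $\ell_{\gamma'}(e)$, and $\Omega$ is a finite sum of characteristic functions of disjoint products of balls. So $\hat\rho(s)$ is a combination of products of integrals
\[\int\psi_j(se)\,de\qquad\text{or}\qquad\int\ord_j(e)\,\psi_j(se)\,de\]
over balls in $E_j$, where $\psi_j$ is the nontrivial character obtained by restricting $\psi\circ\ell_{\gamma'}$.

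For large $|s|$ the first kind vanishes, and so does the second unless the ball contains $0$. In the remaining case the integral is the sum of the volumes of the ideals on which $\psi_j(s\,\cdot)$ is trivial. For the self-dual measure this sum is $|s|^{-[E_j:F]}\vol(\mathcal O_{E_j}^\times)^{-1}$. Hence
\[\hat\rho(s)=|s|^{-r}\sum_{\gamma'}\vol_{\gamma'}(\mathcal O_E^\times)^{-1}\qquad(|s|\gg0).\]
Since $r\geqslant2$, Fourier inversion shows that for small $y$ the function $\rho(y)$ is a constant plus $c\,|y|^{r-1}\sum_{\gamma'}\vol_{\gamma'}(\mathcal O_E^\times)^{-1}$, where $c=\int_F(\psi(s)-1)|s|^{-r}ds$. Finally, the function $\Omega$, the size of the balls and the conductors of the $\psi_j$ can be kept fixed as $t$ varies in a small neighborhood. This gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{character}]
The case $r=1$ is clear. Let $r\geqslant2$, assume the theorem for $r-1$, and put $C=(|A|/n)^{r-1}$. The letters $c_1,c_2,\dots$ denote constants that depend only on $F$, $r$ and Haar measures, and not on $n$.

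\medskip\noindent\textbf{Step 1: a derivative.}
By induction in stages, $\Theta_r$ is the image of
\[J:\Ind_{\widetilde P}\sigma\to\Ind_{\widetilde{\bar P}}\sigma,\qquad Jf(x)=\int_{\bar Y}f(\bar yx)\,d\bar y.\]
Here $\sigma$ is $\delta_P^{1/2n}$ times the representation of $\widetilde M$ induced from $\Theta_{r-1}\boxtimes1$ on $\widetilde{\GL}(r-1)\times d_r(\Fn)$. The integral converges absolutely. The character $\chi_\sigma$ is $|A|\,\delta_P^{1/2n}\chi_{\Theta_{r-1}}$ on this subgroup and is zero off it.

For $x\in G$, let $\xi$ be the last row of $x$ and $\nu$ the last column of $x^{-1}$. Choose lattices in the row and column spaces, with norms $\|\cdot\|$ taking values in $q^\Z$. Let $\sigma_\lambda=\sigma\otimes|b|^\lambda$, where $b$ is the last diagonal entry. Multiplication by $\|\xi\|^\lambda$ identifies the spaces induced from $\sigma$ and $\sigma_\lambda$ on $P$. Multiplication by $\|\nu\|^{-\lambda}$ does the same for $\bar P$. In these trivializations let $J_\lambda$ and $\bar J_\lambda$ be the standard operators in the two directions. They factor into rank one operators, and are holomorphic at $\lambda=0$. By Lemma~\ref{unitary} and the relation $Q_i^2=\tau(h_i(-1))$,
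\[J_\lambda\bar J_\lambda=\bar J_\lambda J_\lambda=\mathbf j(\lambda):=\prod_{k=1}^{r-1}j(v^{k-n\lambda}).\]
This function has a simple zero at $0$, and $\mathbf j'(0)=c_1n|n|^{r-1}$.

Differentiating and using $\bar J_0J=0$ gives $J\bar J_0'J=\mathbf j'(0)J$. So $\bar J_0'J/\mathbf j'(0)$ is an idempotent whose kernel is $\ker J$. For an antigenuine test function $\phi$ it follows that
\begin{equation}\label{deriv}
\tr\Theta_r(\phi)=Z'(0)/\mathbf j'(0),\qquad Z(\lambda)=\tr\bigl(\bar J_\lambda\,J\,(\Ind\sigma)(\phi)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 2: an integral for $Z$.}
The finite rank operator $(\Ind\sigma)(\phi)$ has a kernel
\[\sum_if_i(x')\otimes f_i^\vee(x)=\int_P\phi(x'^{-1}px)\,\delta_P^{1/2}(p)\,\sigma(p)\,d_\ell p.\]
For $\operatorname{Re}\lambda\gg0$ we unfold the convergent integral defining $\bar J_\lambda$ and obtain
\[Z(\lambda)=\int_{M\backslash G}(\|\xi\|\,\|\nu\|)^{-\lambda}\sum_i\langle Jf_i(x),f_i^\vee(x)\rangle\,dx.\]
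Define $K(\bar ymy)=\delta_P^{-1/2}(m)\chi_\sigma(m)$ on $\bar Y\widetilde MY$. The inner sum is an iterated integral over $\bar Y$ and $P$. It equals $\int_G\phi(g)K(xgx^{-1})\,dg$ whenever this integral converges absolutely. If $\phi$ is supported above the good set, we get
\begin{equation}\label{Zint}
Z(\lambda)=\int_G\phi(\hat g)Z(g,\lambda)\,dg,\qquad Z(g,\lambda)=\int_{M\backslash G}(\|\xi\|\,\|\nu\|)^{-\lambda}K(x\hat gx^{-1})\,dx.
\end{equation}
We will see that $K(x\hat gx^{-1})\geqslant0$ and that $Z(g,\lambda)$ is locally bounded in $g$ for large $\lambda$. This justifies \eqref{Zint} by Tonelli's theorem.

\medskip\noindent\textbf{Step 3: passing to polynomials.}
Fix a good $t_0$, put $E=F[t_0]$, and let $t\in E$ be near $t_0$, with characteristic polynomial $\mathsf p$. Identify the column space with $E$ by a cyclic vector, and the row space with $E$ by the pairing $\ell_t(\xi\nu)=\operatorname{Tr}(\xi\nu/\mathsf p'(t))$. Take both lattices to be $\mathcal O_E$; they do not depend on $t$. Every element near $t_0$ is conjugate to such a $t$ by an element preserving both lattices. So it is enough to calculate $Z(t,\lambda)$.

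The space $M\backslash G$ consists of the pairs with $\ell_t(\xi\nu)=1$, modulo $F^\times$. Thus $\xi\nu=\mathsf u(t)$ for a monic polynomial $\mathsf u$ of degree $r-1$. Since $\vol_t$ is self-dual, the invariant measure is $c_2\,d^\times\nu\,d\mathsf u$, where $\nu\in E^\times/F^\times$ and $d^\times\nu=d\vol_t(\nu)/|\operatorname{Norm}\nu|$. Put $g=xtx^{-1}$. By Cramer's rule,
\[\frac{\det(X-g')}{\mathsf p(X)}=\ell_t\Bigl(\frac{\xi\nu}{X-t}\Bigr)=\frac{\mathsf u(X)}{\mathsf p(X)},\]
so $\mathsf u$ is the characteristic polynomial of $g'$.

For almost all $x$ the vector $\xi$ is cyclic. Replace the $i$-th row of $x$, for $i<r$, by $\xi t^{r-i}-\ell_t(\xi t^{r-i}\nu)\xi$. This does not change the coset $Mx$, and it puts $g$ in $\mathcal H_r$. We have $\delta_P(m)=|\det g'|^r|\det t|^{-(r-1)}$ for the Levi component $m$ of $g$. By Lemma~\ref{hess} and the inductive hypothesis,
\begin{equation}\label{Kval}
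K(\hat g)=|A|\,C\,|\det t|^{\frac{(r-1)(n-1)}{2n}}\,|\det g'|^{-\frac{r(n-1)}{2n}}\sum_{\gamma'^n=g'}\frac{\Delta(\gamma')}{\Delta(g')}.
\end{equation}
(If $\det g'\notin\Fn$, both sides vanish.)

Consider the map $\mathsf f\mapsto\mathsf u$ on monic polynomials that raises the roots to the $n$-th power, so that $\mathsf u(X^n)=\pm\prod_\zeta\mathsf f(\zeta X)$. The fiber over a separable $\mathsf u$ consists of the characteristic polynomials of the $\gamma'$ in \eqref{Kval}, each occurring once. The absolute Jacobian is $|n|^{r-1}|\det\gamma'|^{n-1}D(g')/D(\gamma')$. On the other hand, the last two factors of \eqref{Kval} multiply to $\sum_{\gamma'}|\det\gamma'|^{1-n}D(\gamma')/D(g')$. Therefore $K(\hat g)\,d\mathsf u$ is the pushforward of
\[|A|\,C\,|n|^{r-1}|\det t|^{\frac{(r-1)(n-1)}{2n}}\,d\mathsf f.\]

\medskip\noindent\textbf{Step 4: conclusion.}
For $e\in E^\times$, the set of $\nu\in\mathcal O_E$ with $\varpi^me/\nu\in\mathcal O_E$ has multiplicative volume $\vol_t(\mathcal O_E^\times)\Psi(\varpi^me)$. Multiply by $q^{-m\lambda}$ and sum over $m\in\Z$. Two geometric series give
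\[\int_{E^\times/F^\times}(\|\nu\|\,\|e/\nu\|)^{-\lambda}d^\times\nu=c_3(1-q^{-\lambda})^2\vol_t(\mathcal O_E^\times)\sum_mq^{-m\lambda}\Psi(\varpi^me).\]
Taking $e=\mathsf u(t)$ and using Step 3,
\[Z(t,\lambda)=c_4|A|\,C\,|n|^{r-1}|\det t|^{\frac{(r-1)(n-1)}{2n}}(1-q^{-\lambda})^2\vol_t(\mathcal O_E^\times)\sum_mq^{-m\lambda}B_m(t).\]
By Lemma~\ref{radon} the series converges for large $\lambda$ and continues rationally in $q^{-\lambda}$, locally uniformly in $t$. Since $r\geqslant2$, the terms involving $b_i(t)$ are regular at $\lambda=0$, and the other term gives a simple pole. Hence
\[\frac{\partial Z}{\partial\lambda}(t,0)=c_5|A|\,C\,|n|^{r-1}\sum_{\gamma^n=t}\frac{\Delta(\gamma)}{\Delta(t)}.\]
By \eqref{deriv} and \eqref{Zint}, the theorem holds for $r$ up to a factor $c_6$. This factor does not depend on $n$, and the case $n=1$ shows that it is $1$.
\end{proof}

\begin{corollary}\label{rank}
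For any cover and any $\tau$, the scattering matrix of the long Weyl element at $\bchi=\delta_B^{1/2n}$ has rank
\[\frac{\dim\tau}{n^r}\sum_{S\subseteq\mu_n,\ \#S=r}\ \prod_{\{\zeta,\zeta'\}\subseteq S}|\zeta-\zeta'|.\]
\end{corollary}

\begin{proof}
By Lemma~\ref{mult} we may use the cover and the $\tau$ of this section. Coinvariants are exact, so the rank is $\dim(\Theta_r)_{U,\psi}$. For a genuine representation $\pi$ of finite length and a regular diagonal matrix $X$, one has
\[r!\,\dim\pi_{U,\psi}=\lim_{a\to0}\Delta(\exp aX)\,|\chi_\pi(\exp aX)|.\]
This is the local character expansion \cite{Li}, combined with the theorem of Rodier and M\oe glin-Waldspurger that its regular coefficient is the Whittaker dimension. For covers in any residue characteristic see \cite{Pa}, and also \cite[\S I.5]{KP}. As $a\to0$, the $n$-th roots of $\exp aX$ tend to the elements $(\zeta_1,\dots,\zeta_r)$ of $\mu_n^r$, and $\Delta$ tends to $\prod_{i<j}|\zeta_i-\zeta_j|$. Now apply Theorem~\ref{character}.
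\end{proof}

\section{The quantum group}\label{quantum}

We return to the standard cover, with $\tau=V^{\otimes r}$ and $n\geqslant2$. Let $\mathcal B=\C[x_1^{\pm1},\dots,x_r^{\pm1}]$. The affine Hecke algebra $H_r$ is the subalgebra of $\C(x_1,\dots,x_r)\rtimes S_r$ generated by $\mathcal B$ and the elements
\begin{equation}\label{DL}
T_i=v+\frac{x_i-vx_{i+1}}{x_i-x_{i+1}}(s_i-1),
\end{equation}
which satisfy $(T_i-v)(T_i+1)=0$ \cite{Lu}. It is free over $\mathcal B$ with basis $T_w$, and it contains $\varphi_i=(x_i-vx_{i+1})s_i$. The principal series modules are $I(\bx)=\C_\bx\otimes_{\mathcal B}H_r$. Left multiplication by $\varphi_i$ defines a map $I(\bx)\to I(s_i\bx)$.

The category $\mathcal C=\bigoplus_r\mathcal C_r$ is monoidal under induction. Let $L_k(a)\in\mathcal C_k$ be the one-dimensional module with $T_i=v$, $x_i=vx_{i+1}$ and $x_k=a$. We use two standard facts \cite{Ze,Ro}. Every simple module is both a submodule and a quotient of a principal series, and the $L_k(a)$ generate the Grothendieck ring of $\mathcal C$.

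\subsection*{The Hecke action}
Fix a primitive $\zeta_0\in\mu_n$. There is a unit $u_0$ with $(u_0,a)=\zeta_0^{\ord a}$ for all $a$, and $\deg u_0=0$. The eigenspaces of $\theta(u_0)$ give a grading $V=\bigoplus_{k\in\Z/n}V_k$ in which $\theta(a)$ has degree $\ord a$ and $\varepsilon$ has degree $0$. Put
\[\mathbb V=\bigoplus_{k\in\Z}V_kz^k\subset V[z^{\pm1}].\]
Then $\mathbb V^{\otimes r}$ is a free $\mathcal B$-module, with $x_i=z_i^n$. It is a representation of $\widetilde T$ in which $d_i(a)$ acts by $z_i^{\ord a}\tau(d_i(a))$. Let $\mathbb I=\Ind_{\widetilde B}^{\widetilde G}\mathbb V^{\otimes r}$. This is a flat $\mathcal B$-module, evaluation at $\bz$ identifies its fiber at $\bx$ with $\pi_\bz$, and $\mathbb I_{U,\psi}=\mathbb V^{\otimes r}$.

Normalize $\mathcal A_i$ by the factor in \eqref{Rbar} to get $\bar{\mathcal A}_i$, and define
\[(s_if)(\bz)=\bar{\mathcal A}_i\bigl(f(s_i\bz)\bigr).\]

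\begin{proposition}\label{action}
With this definition, \eqref{DL} gives an action of $H_r$ on $\mathbb I$ commuting with $\widetilde G$. On $\mathbb I_{U,\psi}=\mathbb V^{\otimes r}$ it is given by \eqref{DL} with
\begin{equation}\label{saction}
(s_if)(\bz)=\bar R(z_{i+1}/z_i)_{i,i+1}f(s_i\bz).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=z_i/z_{i+1}$. By \eqref{bruhat}, for $k$ large, $(\mathcal I_if)(g)$ is the sum of an integral over a compact set and the tail
\[\frac{z^{nk}}{1-z^n}\int_{0\leqslant\ord a<n}z^{\ord a}\tau(h_i(a))\,d^\times a\cdot f(g).\]
So $(1-z^n)\mathcal I_if$ takes values in $\mathbb V^{\otimes r}$. At $z=1$ the last integral is $(1-v)nN^{-1}Q_i=(1-v)|n|^{1/2}Q_i$. Hence $\bar{\mathcal A}_i$ is the identity when $z_i=z_{i+1}$.

By Lemma~\ref{gauss}, $Q_i$ interchanges the actions of $d_i(u_0)$ and $d_{i+1}(u_0)$, so it interchanges the $i$-th and $(i+1)$-st gradings. Therefore $(x_i-vx_{i+1})s_i$ preserves $\mathbb I$. By Lemma~\ref{unitary} and the braid relations, the $s_i$ define a semilinear action of $S_r$ on $\mathbb I\otimes_{\mathcal B}\C(x_1,\dots,x_r)$.

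The element $(x_i-vx_{i+1})(s_if-f)$ of $\mathbb I$ vanishes for $z_i=z_{i+1}$. Replacing $z_i$ by $\zeta_0z_i$ acts on $\mathbb V^{\otimes r}$ by an invertible constant matrix. So this element vanishes whenever $x_i=x_{i+1}$, and it is divisible by $x_i-x_{i+1}$. Thus $T_i$ preserves $\mathbb I$. The last assertion is Theorem~\ref{scatter}.
\end{proof}

The next lemma is a version of an argument of Chan and Savin \cite{ChS}.

\begin{lemma}\label{flat}
If a left $H_r$-module $X$ is flat over $\mathcal B$, then $L\mapsto L\otimes_{H_r}X$ is exact on $\mathcal C_r$.
\end{lemma}

\begin{proof}
The algebra $H_r$ has finite global dimension \cite{OS}. Suppose that $d>0$ is maximal such that $\Tor_d^{H_r}(L,X)\ne0$ for some $L\in\mathcal C_r$. We may take $L$ simple and embed it in some $I(\bx)$. By maximality, $\Tor_d^{H_r}(L,X)$ embeds in $\Tor^{H_r}_d(I(\bx),X)=\Tor_d^{\mathcal B}(\C_\bx,X)=0$, a contradiction.
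\end{proof}

\subsection*{Schur-Weyl duality}
Let $\Uv$ be the quantum loop algebra. Let $\mathbb W=\C^n[x^{\pm1}]$ be its affinized vector representation, with quotients $\C^n(x)$. Jimbo's $R$-matrix \cite{Ji} is the homomorphism
\[R^J(x_1/x_2):\C^n(x_1)\otimes\C^n(x_2)\to\C^n(x_2)\otimes\C^n(x_1).\]
As in \cite{BBB}, we normalize it so that $R^J(x)$ acts on $e_a\otimes e_a$ by $(x-v)/(1-vx)$ and has its only pole at $x=1/v$. Formulas \eqref{DL} and \eqref{saction}, with $R^J$ in place of $\bar R$, make $\mathbb W^{\otimes r}$ an $H_r$-module. We use the following form of quantum affine Schur-Weyl duality \cite{GRV,CP,DDF}, valid since $v$ is not a root of unity.
\begin{enumerate}
\item The module $\mathbb W^{\otimes r}$ is induced from Jimbo's module $(\C^n)^{\otimes r}$ over the finite Hecke algebra. In particular it is finitely generated and projective.
\item The algebra $\Uv$ commutes with $H_r$ and maps onto the affine $q$-Schur algebra $\End_{H_r}(\mathbb W^{\otimes r})$.
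\end{enumerate}
By definition, $\mathcal P$ is the direct sum over $r$ of the categories of finite-dimensional modules over these Schur algebras. It contains an evaluation module with character $s_\lambda$ for each partition $\lambda$ with at most $n$ parts.

The functor $\SW(L)=L\otimes_{H_r}\mathbb W^{\otimes r}$ is exact and monoidal. By (1) and (2) it has a fully faithful right adjoint. So it induces a monoidal equivalence $\mathcal C/\mathcal N\to\mathcal P$, where $\mathcal N$ is the Serre subcategory that it kills. In our normalization $T_i$ acts by $-1$ on $e_a\otimes e_a$. Hence $\SW(L_k(a))$ is a $k$-th exterior power, and its character is the elementary symmetric polynomial $\mathsf e_k$.

\begin{proof}[Proof of Theorem~\ref{fiber}]
Define $\Phi_0(L)=L\otimes_{H_r}\mathbb V^{\otimes r}$. This functor is exact by Lemma~\ref{flat}. It is monoidal because \eqref{saction} involves only adjacent factors. Evaluation at $\bz$ identifies $\Phi_0(I(\bx))$ with $V^{\otimes r}$, and then
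\begin{equation}\label{phi}
\Phi_0(\varphi_i)=(x_{i+1}-vx_i)\,\bar R(z_i/z_{i+1})_{i,i+1},\qquad\SW(\varphi_i)=(x_{i+1}-vx_i)\,R^J(x_i/x_{i+1})_{i,i+1}.
\end{equation}

We claim that
\begin{equation}\label{dim}
\dim\Phi_0(L)=\ch_{\SW(L)}(\omega).
\end{equation}
Both sides define homomorphisms on the Grothendieck ring, so we may take $L=L_k(a)$. Let $\bx$ be its weight, and let $\varphi_{w_0}$ be the product of the $\varphi_i$ along a reduced word for $w_0$. The image of $\varphi_{w_0}:I(\bx)\to I(w_0\bx)$ is generated by the vector $y=1\otimes\varphi_{w_0}$, of weight $\bx$. This vector is nonzero, because its coefficient of $T_{w_0}$ is $\pm\prod_{i<j}(x_i-x_j)$. From \eqref{DL},
\[\varphi_i(T_i-v)=(x_{i+1}-vx_i)(T_i-v).\]
Write $\varphi_{w_0}=\varphi'\varphi_i$. The vector $1\otimes\varphi'$ has weight $s_i\bx$, at which $x_{i+1}-vx_i$ vanishes. So $yT_i=vy$, and the image is $L_k(a)$.

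Choose $\bz$ above $\bx$ with $z_i/z_{i+1}=q^{-1/n}$. By exactness and \eqref{phi}, $\dim\Phi_0(L_k(a))$ is the rank in Corollary~\ref{rank}, for $r=k$ and $\tau=V^{\otimes k}$. By \eqref{omega} this rank is $\mathsf e_k(\omega)$; in particular it is zero for $k>n$. This proves \eqref{dim}.

By \eqref{dim}, $\Phi_0$ kills $\mathcal N$. Hence $\Phi_0\cong\Phi\circ\SW$ for an exact monoidal functor $\Phi$ on $\mathcal P$. Equations \eqref{phi} and \eqref{dim} give the two formulas in the theorem.

For faithfulness it suffices to show that $s_\lambda(\omega)>0$ whenever $\lambda$ has at most $n$ parts. Each $s_\lambda(\omega)$ is a dimension, so it is nonnegative. Let $\lambda^*$ be the complement of $\lambda$ in a rectangle with $n$ rows and $m$ columns. Then $s_\lambda s_{\lambda^*}$ is $\mathsf e_n^m$ plus a sum of Schur polynomials. Since $\mathsf e_n(\omega)>0$ by \eqref{omega}, it follows that $s_\lambda(\omega)\ne0$.

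If $p\nmid n$, then $\dim V=n$ and every $|\zeta-\zeta'|$ is $1$, so every $\omega_j$ is $1$. If $p\mid n$, then $\dim V>n$, and $\Phi$ does not preserve dimensions. In this case suppose that $\bar R$ were a twist of the $R$-matrix of $\widehat{\mathfrak{gl}}(m)$. Then $m=\dim V$. Twisting preserves the ranks of products of $R$-matrices, so the operator of Corollary~\ref{rank} for $r=n+1$ would have rank $\binom m{n+1}>0$. But its rank is zero.
\end{proof}

\section{Subquotients of the principal series}\label{subquotients}

\begin{proof}[Proof of Theorem~\ref{block}]
Define $\Pi(L)=L\otimes_{H_r}\mathbb I$. This is exact by Lemma~\ref{flat}, and $\Pi(I(\bx))=\pi_\bz$. Coinvariants commute with the tensor product, so
\[\Pi(L)_{U,\psi}=L\otimes_{H_r}\mathbb V^{\otimes r}\cong\Phi(\SW(L)).\]
The statements about dimension and genericity now follow from Theorem~\ref{fiber}.

Assume that $(-1,-1)=1$, so that $\tau$ is irreducible. Let $\mathcal R$ be the category in the statement. The functor $\Pi$ takes values in $\mathcal R$, and its right adjoint is $\mathcal M(\pi)=\Hom_{\widetilde G}(\mathbb I,\pi)$. By Frobenius reciprocity and Casselman's duality for Jacquet modules, for admissible $\pi$ we have
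\[\mathcal M(\pi)\cong\Hom_{\widetilde T}(\mathbb V^{\otimes r},\pi_{\bar U}),\]
where $\bar U$ is opposite to $U$. The representation $\mathbb V^{\otimes r}$ is compactly induced from the representation $V_0^{\otimes r}$ of $\widetilde T(\mathfrak o)$, so it is projective. Thus $\mathcal M$ is exact on $\mathcal R$.

Each $x_i$ acts on $\mathbb V^{\otimes r}$ as a multiple of the central element $d_i(\varpi^n)$. By Schur's lemma, $\mathbb V^{\otimes r}$ therefore has a one-dimensional space of maps to each unramified twist of $\tau$. By the geometric lemma and Lemma~\ref{gauss}, the Jacquet module of $\pi_\bz$ has $r!$ constituents, all of this kind. So $\dim\mathcal M(\pi_\bz)=r!$. Every constituent of $\pi_\bz$ has a nonzero Jacquet module, so $\mathcal M$ kills no nonzero object of $\mathcal R$.

We show that the unit $L\to\mathcal M\Pi(L)$ is an isomorphism. For $L=I(\bx)$ both sides have dimension $r!$. We need the maps $f\mapsto(T_wf)(\bz)$, for $w\in S_r$, to be linearly independent. By \eqref{DL},
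\[T_w=|n|^{-\ell(w)/2}\mathcal A_w+\sum_{y<w}c_y\mathcal A_y,\]
where the $c_y$ are rational functions and $\mathcal A_w$ includes the permutation of the variables. The value of $\mathcal A_yf$ at the identity is obtained by applying an invertible operator to an integral of $f$ over the cell $B\backslash By^{-1}B$.

Given a linear relation, choose $w$ maximal among its terms. Take $f$ vanishing on all the cells $By^{-1}B$ with $y\not\geqslant w$. Its restriction to $Bw^{-1}B$ can be any section with compact support modulo $B$. At the identity of $\widetilde G$, every term of the relation other than that of $w$ vanishes on $f$, and for suitable $f$ that term does not. So there is no relation.

A simple module $L$ embeds in a principal series and is a quotient of one. By exactness, its unit is both injective and surjective. Induction on the length gives the same result for all $L\in\mathcal C_r$. The triangle identity now shows that $\mathcal M$ takes each counit $\Pi\mathcal M(\pi)\to\pi$ to an isomorphism. Since $\mathcal M$ is exact and kills no nonzero object, the counit is an isomorphism too.
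\end{proof}

\begin{remark}\label{queer}
If $(-1,-1)=-1$, then $V^{\otimes r}$ is reducible. The gradings and the operators $Q_i$ are defined by the action of $\widetilde T$, so each irreducible summand $\tau_1$ determines an $H_r$-stable summand of $\mathbb I$. The proof above applies to that summand. It gives an equivalence of $\mathcal C_r$ with the corresponding category for $\tau_1$. By Lemma~\ref{mult} and the proof of \eqref{dim}, the Whittaker dimensions there are $\ch_{\SW(L)}(\omega)\dim\tau_1/(\dim V)^r$.
\end{remark}

\end{document}
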